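\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mo}{\operatorname{mod}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\su}{\operatorname{Supp}}
\newcommand{\ri}{\operatorname{rad}^{\infty}}
\newcommand{\lra}{\rightsquigarrow}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Short paths and finite cycles of indecomposable modules}
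\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Malicki, de la Pe\~na and Skowro\'nski described the support algebra of a cyclic component $\Gamma$ of an Auslander--Reiten quiver, assuming that no cycle through $\Gamma$, of any length, involves the infinite radical. We show that it suffices to impose this condition on the paths of length two with both ends in $\Gamma$. For the faithful algebra of a single indecomposable module, cycles of length at most three suffice. For a stable tube, endomorphisms of indecomposable modules suffice. It follows that a finite dimensional algebra over an algebraically closed field is of polynomial growth whenever $\ri(X,X)=0$ for all indecomposable modules $X$.
\end{abstract}

\maketitle

\begin{center}{\sc 0. Introduction}\end{center}

Algebras in this paper are basic connected artin algebras over a commutative artin ring $K$. Modules are finitely generated right modules unless we say otherwise. For an algebra $A$, we write $\mo A$ for the module category, $\ind A$ for its indecomposable objects, $\rad_A$ for its radical, and $\ri_A=\bigcap_{i\geq 1}\rad_A^i$. The Auslander--Reiten quiver is $\Gamma_A$, its translation is $\tau$, the standard duality is $D$, and $|V|$ is the length of a $K$-module $V$.

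A \emph{path} of length $r\geq 0$ in $\ind A$ is a sequence $X_0\to X_1\to\cdots\to X_r$ of nonzero homomorphisms between indecomposable modules. Then $X_0$ is a \emph{predecessor} of $X_r$, and $X_r$ is a \emph{successor} of $X_0$. The path is \emph{short} if $r\leq 2$. It is \emph{infinite} if one of its homomorphisms lies in $\ri_A$, and \emph{finite} otherwise. It is a \emph{cycle} if $r\geq1$, $X_r=X_0$, and none of its homomorphisms is invertible. An indecomposable module is \emph{directing} if it lies on no cycle. It is \emph{cycle-finite} if it lies on some cycle but on no infinite one.

Ringel \cite{Ri} showed that the support algebra of a directing module is tilted. The analogous problem for cycle-finite modules was solved by Malicki, de la Pe\~na and Skowro\'nski \cite{MPS}; see also the survey \cite{MS4}. Such a module lies in a cyclic component of $\Gamma_A$, and the support algebra of this component is described in terms of generalized multicoil algebras and generalized double tilted algebras. The hypothesis concerns cycles of all lengths in the whole of $\ind A$. It can therefore fail because of modules that have nothing to do with the support of the component.

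In the directing case a local hypothesis is known to be enough. Jaworska, Malicki and Skowro\'nski \cite{JMS2,JMS3} proved that an algebra with a sincere module which is not the middle of a short chain is tilted. In \cite{JMS1} they also described the faithful algebras of semiregular components without external short paths, extending work of Reiten and Skowro\'nski \cite{RS1} on stable tubes. These results do not reach the cyclic components which contain both a projective and an injective module. Every finite cyclic component is of this kind \cite[Corollary 2.6]{MPS}. Related results on generalized standard components are in \cite{MS3}, and on components with short cycles of bounded depth in \cite{LX}.

Our aim is to obtain the structure theorems of \cite{MPS} from local hypotheses, for all cyclic components and for individual modules. The main tool is Proposition \ref{short}: a path ending in a faithful module can be replaced by a short one. It holds over any artin algebra.

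Section 1 states the results, and Section 2 develops the tools. Sections 3, 4 and 5 contain the proofs of Theorems \ref{A}, \ref{B} and \ref{C}. Section 6 gives examples. We use \cite{ARS} for standard facts on almost split sequences.

\section{Main results and related background}

We write $X\lra Y$ if there is a path, possibly trivial, from $X$ to $Y$ in the quiver $\Gamma_A$. This holds whenever there is a finite path from $X$ to $Y$ in $\ind A$. The \emph{cyclic components} of $\Gamma_A$ are the connected components of the full subquiver of modules lying on oriented cycles of $\Gamma_A$. Two such modules $X,Y$ are in the same cyclic component if and only if $X\lra Y\lra X$ \cite[Proposition 5.1]{MS1}. A cyclic component is \emph{cycle-finite} if its modules are.

Let $\Gamma$ be a family of indecomposable modules. Its \emph{faithful algebra} is $B(\Gamma)=A/\ann_A(\Gamma)$. Its \emph{support algebra} is $\su(\Gamma)=A/t_A(\Gamma)$, where the ideal $t_A(\Gamma)$ is generated by the idempotents annihilating $\Gamma$. An \emph{external short path} of $\Gamma$ is a path $X\to Z\to Y$ with $X,Y\in\Gamma$ and $Z\notin\Gamma$. The family is \emph{generalized standard} if $\ri_A(X,Y)=0$ for all $X,Y\in\Gamma$. For every quotient algebra $B$ of $A$ we have $\rad_B^\infty\subseteq\ri_A$.

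A family $\mathcal C$ of components of $\Gamma_A$ is \emph{separating} if it is sincere and generalized standard, and the other components split into families $\mathcal P$ and $\mathcal Q$ with the following properties: $\Hom_A(\mathcal Q,\mathcal P\cup\mathcal C)=0=\Hom_A(\mathcal C,\mathcal P)$, and all homomorphisms from $\mathcal P$ to $\mathcal Q$ factor through $\add\mathcal C$. A translation subquiver of $\Gamma_A$ is \emph{coherent} if each of its projective modules starts, and each of its injective modules ends, an infinite sectional path in it.

An algebra is a \emph{generalized multicoil algebra} if it has a separating family of coherent components, in each of which almost all modules lie on oriented cycles \cite[Theorem A]{MS2}. It is \emph{generalized double tilted} if it has a separating component in which only finitely many modules lie on oriented cycles. This is its \emph{connecting component}, and we refer to \cite{RS2} for the \emph{core} of this component.

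Our first theorem weakens the hypothesis of \cite[Theorems 1.1 and 1.2]{MPS}.

\begin{thm}\label{A}
Let $\Gamma$ be a cyclic component of $\Gamma_A$ such that every short path in $\ind A$ with both ends in $\Gamma$ is finite. Put $B=\su(\Gamma)$.
\begin{enumerate}
\item $B=B(\Gamma)$.
\item $\Gamma$ is a cycle-finite cyclic component of $\Gamma_B$.
\item If $\Gamma$ is finite, then $B$ is a generalized double tilted algebra and $\Gamma$ is the core of its connecting component.
\item If $\Gamma$ is infinite, then it has pairwise disjoint infinite cyclic coherent full translation subquivers $\Gamma_1,\dots,\Gamma_r$ whose union is cofinite in $\Gamma$, and each $\su(\Gamma_i)=B(\Gamma_i)$ is a generalized multicoil algebra.
\end{enumerate}
\end{thm}

The new assertions are (i) and (ii). They make the theorems of \cite{MPS} applicable to $B$, and (iii) and (iv) are quoted from there.

The hypothesis says exactly that $\Gamma$ is generalized standard and has no external short path. For finite $\Gamma$ the second condition implies the first, by Lemma \ref{basic}(i). Every cycle-finite cyclic component satisfies the hypothesis, so for sincere $\Gamma$ it is \emph{equivalent} to cycle-finiteness. In general it is strictly weaker (Example \ref{ex1}).

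Paths of length one are not enough, as the faithful generalized standard stable tubes constructed in \cite{S5} show. Nor is it enough to test cycles through $\Gamma$ up to some fixed length (Example \ref{ex2}). For the faithful algebra of one module, however, there is a test of this kind.

\begin{thm}\label{B}
Let $M$ be a module in $\ind A$ and $B=B(M)$. Assume that all cycles of length at most three through $M$ are finite, in $\ind A$ or merely in $\ind B$. Then all cycles through $M$ in $\ind B$ are finite.

If $M$ lies in a cyclic component of $\Gamma_B$ which is finite, or has no projective module, or has no injective module, then the assumption is needed only for short cycles.
\end{thm}

Thus either $M$ is directing over $B$ and $B$ is tilted, or $B$ is the support algebra of a cycle-finite cyclic component of $\Gamma_B$ and is described by Theorem \ref{A}. Nothing is assumed about the other modules in the component of $M$.

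For stable tubes much less is needed.

\begin{thm}\label{C}
Let $\cT$ be a stable tube of $\Gamma_A$ and $B=B(\cT)$. The following are equivalent.
\begin{enumerate}
\item No nonzero element of $\rad_B^\infty(W,W)$, with $W$ in $\ind B$, factors through a module in $\cT$.
\item $\cT$ is cycle-finite in $\Gamma_B$.
\item $B$ is a concealed canonical algebra, and $\cT$ belongs to a separating family of stable tubes of $\Gamma_B$.
\end{enumerate}
\end{thm}

An algebra $A$ is \emph{loop-finite} if $\ri_A(X,X)=0$ for all $X$ in $\ind A$. Every stable tube of a loop-finite algebra satisfies condition (i).

\begin{cor}\label{D}
Let $A$ be a loop-finite finite dimensional algebra over an algebraically closed field. Then $A$ has only finitely many quotient algebras $B_1,\dots,B_p$ which are tame concealed or tubular. In each dimension, all but finitely many indecomposable $A$-modules are modules over one of the $B_i$. In particular, $A$ is of polynomial growth, and it is domestic if and only if no $B_i$ is tubular.
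\end{cor}

Polynomial growth was known for algebras without infinite cycles \cite{S4}. It was also known for algebras all of whose components are generalized standard and have no external short paths \cite[Corollary 1.9]{JMS1}. Both classes are properly contained in the class of loop-finite algebras (Example \ref{ex3}).

We leave one question open. If $M$ lies on no oriented cycle of $\Gamma_B$, then short cycles suffice in Theorem \ref{B} by \cite{HL,JMS2,JMS3,RSS}. The only remaining case is that of an infinite cyclic component containing both a projective and an injective module. We do not know whether three can be replaced by two there.

\section{Shortening of paths}

We drop the subscript $A$ from $\Hom$ and $\rad$. A faithful module cogenerates the projective modules and generates the injective ones.

For fixed $X$ and $V$ we have $\rad^i(X,V)=\ri(X,V)$ for large $i$. If $\alpha\colon X\to E$ is minimal left almost split, then $\rad^{i+1}(X,V)=\rad^i(E,V)\alpha$, and hence
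\begin{equation}\label{push}
\ri(X,V)=\ri(E,V)\,\alpha .
\end{equation}
Iterating the dual formula, we can write each $f\in\ri(X,V)$, for any prescribed $i\geq 1$, as a finite sum
\begin{equation}\label{far}
f=\sum_s w_sg_s,\qquad g_s\in\ri(X,V_s),\quad w_s\in\rad^i(V_s,V),\quad V_s\in\ind A .
\end{equation}

We need three known results.

\begin{prop}\label{known}
\begin{enumerate}
\item {\rm(Igusa--Todorov \cite{IT})} For an almost split sequence $0\to X\to E\to Y\to 0$, a module $V$ and $m\geq1$, the sequence
\[0\to\rad^{m-1}(V,X)\to\rad^m(V,E)\to\rad^{m+1}(V,Y)\to0\]
and its contravariant analogue are exact. Hence $\ri(V,-)$ and $\ri(-,V)$ are exact on almost split sequences.
\item {\rm(Bautista--Smal{\o} \cite{BS})} A composition of irreducible homomorphisms along a sectional path is nonzero. If $X_0\to X_1\to\cdots$ runs periodically around an oriented cycle of $\Gamma_A$, then $X_j=\tau X_{j+2}$ for some $j$.
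\item {\rm(Skowro\'nski \cite[Lemma 2]{S3})} If $\Hom(\tau^{-1}N,N)=0$, then the number of pairwise nonisomorphic indecomposable summands of $N$ is at most the number of simple $A$-modules.
\end{enumerate}
\end{prop}

\begin{lem}\label{basic}
Let $X$ and $V$ be indecomposable and $0\neq f\in\ri(X,V)$.
\begin{enumerate}
\item There are infinitely many indecomposable modules $Y$ such that $X\lra Y$, $\Hom(X,Y)\neq0$ and $\ri(Y,V)\neq0$.
\item If $X'\to X$ is an arrow of $\Gamma_A$ and $\ri(X',V)=0$, then $X'$ is not injective and $\ri(\tau^{-1}X',V)\neq0$.
\item If $f$ does not factor through an injective module, then $\ri(\tau^{-1}X,\tau^{-1}V)\neq0$. If $f$ does not factor through a projective module, then $\ri(\tau X,\tau V)\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{push}, for every $k$ there is a nonzero composition $X\to Y_1\to\cdots\to Y_k\to V$ in $\ind A$ of $k$ irreducible homomorphisms followed by one in $\ri$. All the $Y_j$ have the required properties. They cannot come from a finite set independent of $k$, because the radical of the endomorphism algebra of a module is nilpotent.

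(ii) Let $a\colon X'\to X$ be irreducible. Then $fa=0$, so $a$ is not surjective, and therefore $X'$ is not injective. Complete $a$ to an almost split sequence $0\to X'\to X\oplus E\to\tau^{-1}X'\to0$. By Proposition \ref{known}(i), the nonzero homomorphism $(f,0)$ is induced by an element of $\ri(\tau^{-1}X',V)$.

(iii) The functor $\tau^{-1}$ is an equivalence from $\mo A$ modulo injectives to $\mo A$ modulo projectives. It matches the images of $\rad^i$ in these two categories. So the nonzero class $\tau^{-1}f$ has a representative in $\rad^i(\tau^{-1}X,\tau^{-1}V)$ for every $i$, and we take $i$ large. The second assertion is dual.
\end{proof}

\begin{lem}\label{border}
Let $\cV$ be a class of indecomposable modules closed under predecessors in $\ind A$. Then all but finitely many $V\in\cV$ are noninjective and satisfy $\tau^{-1}V\in\cV$.
\end{lem}

\begin{proof}
If $V$ and $V'$ are exceptions, then $\Hom(\tau^{-1}V,V')=0$. Apply Proposition \ref{known}(iii).
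\end{proof}

The next lemma is a form of the passage from short chains to short cycles in \cite{HL,RSS}. We apply it to functors $F=\Hom(U,-)$ and $F=\ri(U,-)$.

\begin{lem}\label{chain}
Let $0\to X\to E\to Y\to0$ be almost split, let $N$ be a module, and let $F$ be an additive functor on $\mo A$ which preserves monomorphisms. If $F(X)\neq0$ and $\Hom(Y,N)\neq0$, then some indecomposable summand $Z$ of $E$ satisfies $F(Z)\neq0$ and $\Hom(Z,N)\neq0$.
\end{lem}

\begin{proof}
Write $E=E'\oplus E''$, where $\Hom(E',N)=0$ and every indecomposable summand of $E''$ has a nonzero homomorphism to $N$. The component $E'\to Y$ is not surjective. It is irreducible unless $E'=0$, so it is injective. By exactness, the component $X\to E''$ is then injective too. Hence $F(E'')\neq0$.
\end{proof}

The following proposition was suggested by the way paths are shortened in hereditary categories and over quasitilted algebras (compare \cite[Chapter II]{HRS}). Faithfulness takes the place of the homological assumptions made there.

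\begin{prop}\label{short}
Let $N$ be a faithful module in $\mo A$, and let $U$ be any right $A$-module, not necessarily finitely generated. Suppose that $\Hom(U,Y)\neq0$ for a predecessor $Y$ of an indecomposable summand of $N$. Then there is $Z$ in $\ind A$ with $\Hom(U,Z)\neq0$ and $\Hom(Z,N)\neq0$.
\end{prop}

\begin{proof}
We first treat the special case in which there are $Y,Z$ in $\ind A$ with
\[\Hom(U,Y)\neq0,\qquad\Hom(Y,Z)\neq0,\qquad\Hom(Z,N)\neq0 .\]
Suppose that the conclusion fails. Choose such a pair with $|Y|$ minimal, and a nonzero $f\colon Y\to Z$. Since $\Hom(U,Z)=0$, every homomorphism $U\to Y$ has image in $\ker f$. So $\ker f$ has an indecomposable summand $L$ with $\Hom(U,L)\neq0$, and $|L|<|Y|$.

The inclusion $j\colon L\to Y$ does not split, as $Y$ is indecomposable. Hence there is an almost split sequence
\[0\to L\xrightarrow{\ \alpha\ }E\xrightarrow{\ \beta\ }\tau^{-1}L\to0,\]
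and $j=j'\alpha$ for some $j'\colon E\to Y$. Since $fj'\alpha=0$, we have $fj'=h\beta$ with $h\colon\tau^{-1}L\to Z$. Moreover $h\neq0$. Otherwise $j'$ would map into $\ker f$, and the projection onto $L$ would give a retraction of $\alpha$.

If $h$ factors through a projective module, then $\Hom(\tau^{-1}L,N)\neq0$, because $N$ is faithful. Lemma \ref{chain} with $F=\Hom(U,-)$ then gives a summand of $E$ satisfying the conclusion, contrary to our assumption.

So $h$ does not factor through a projective module. Then $Z$ is not projective and $\Hom(L,\tau Z)\neq0$. Apply Lemma \ref{chain} with $F=\Hom(L,-)$ to the almost split sequence ending in $Z$. We obtain $Z'$ in $\ind A$ with $\Hom(L,Z')\neq0$ and $\Hom(Z',N)\neq0$. The pair $(L,Z')$ contradicts the minimality of $|Y|$.

In general, take a path $Y=Y_0\to Y_1\to\cdots\to Y_t$ with $Y_t$ a summand of $N$. We use induction on $t$, for all $U$ at once. For $t=0$ take $Z=Y$. For $t\geq1$, apply the induction hypothesis with $(Y,Y_1)$ in place of $(U,Y)$. It gives $Z$ with $\Hom(Y,Z)\neq0\neq\Hom(Z,N)$, and we are in the special case.
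\end{proof}

Allowing a large module $U$ lets us keep track of the infinite radical.

\begin{cor}\label{limit}
Let $N$ be faithful and let $X$ be indecomposable. Suppose that $\ri(X,V)\neq0$ for a predecessor $V$ of an indecomposable summand of $N$. Then there are $Y,Z$ in $\ind A$ with $X\lra Y$ and
\[\Hom(X,Y)\neq0,\qquad\ri(Y,Z)\neq0,\qquad\Hom(Z,N)\neq0 .\]
\end{cor}

\begin{proof}
Put $X_0=X$. Given $X_i$, let $X_i\to E_i$ be the direct sum of the minimal left almost split homomorphisms starting at the indecomposable summands of $X_i$. Decompose $E_i$ into indecomposables, and let $X_{i+1}$ be the sum of those summands $Y$ for which $\Hom(X,Y)\neq0$. Let $v_i\colon X_i\to X_{i+1}$ be the induced radical homomorphism, and put $u_i=v_{i-1}\cdots v_0$.

Take $0\neq f\in\ri(X,V)$. The discarded summands receive no nonzero homomorphism from $X$. So \eqref{push} shows by induction that $f\in\ri(X_i,V)u_i$ for all $i$. In particular, the sets
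\[S_i=\{g\in\Hom(X_i,V)\mid gu_i=f\}\]
are nonempty cosets in $K$-modules of finite length. For fixed $i$, the images of the $S_j$ in $S_i$, $j\geq i$, form a descending chain of cosets, which stabilizes. Hence $\varprojlim S_i\neq\emptyset$, and $U=\varinjlim X_i$ satisfies $\Hom(U,V)\neq0$.

Proposition \ref{short} gives $Z$ with $\Hom(U,Z)\neq0\neq\Hom(Z,N)$. A nonzero homomorphism $U\to Z$ induces a nonzero homomorphism $X_i\to Z$ for some $i$. The latter factors through $v_j\cdots v_i$ for all $j\geq i$, so it lies in $\ri$. Let $Y$ be an indecomposable summand of $X_i$ on which it is nonzero.
\end{proof}

\section{Proof of Theorem \ref{A}}

The component $\Gamma$ is generalized standard. It has no external short path, since the middle term of a finite path between modules of $\Gamma$ lies in $\Gamma$. Put $J=\ann_A(\Gamma)$, $t=t_A(\Gamma)$ and $C=A/J$. Some module in $\add\Gamma$ is faithful over $C$. So $\Gamma$ cogenerates the projective $C$-modules and generates the injective $C$-modules.

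\smallskip
\emph{Step 1: $J=t$.} This is an analogue of \cite[Corollary 3.2]{RSS}. We have $t\subseteq J$; suppose that $t\neq J$. By Nakayama's lemma, $L=J/(t+J\rad A)$ is a nonzero semisimple right $A/t$-module. Every simple $A/t$-module is a composition factor of a module in $\Gamma$, so $L$ is a $C$-module. Embed $L$ in an injective $C$-module $I$, and push out the exact sequence
\[0\to L\to A/(t+J\rad A)\to C\to0\]
to an exact sequence $0\to I\to E\to C\to0$ in $\mo A$.

The module $E$ contains $A/(t+J\rad A)$, so $EJ\neq0$. Choose an indecomposable summand $Z$ of $E$ with $ZJ\neq0$. The component $I\to Z$ is nonzero, since otherwise $Z$ would be a quotient of $C$. The component $Z\to C$ is nonzero, since otherwise $Z$ would embed in $I$. Hence $\Hom(\Gamma,Z)\neq0\neq\Hom(Z,\Gamma)$, while $Z\notin\Gamma$. This contradiction proves (i), and we write $B$ for $C$ from now on.

\smallskip
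\emph{Step 2: an irreducible homomorphism $a\colon X\to W$ in $\ind A$ with $X\in\Gamma$ and $W\notin\Gamma$ is surjective.} A similar use of sectional paths occurs in \cite[Section 4]{MPS}. Let $X=X_0\to X_1\to\cdots$ run periodically around an oriented cycle in $\Gamma$, and let $j$ be minimal with $X_j=\tau X_{j+2}$. If none of $X_0,\dots,X_j$ were injective, we would have the path
\[W\to\tau^{-1}X_0\to\cdots\to\tau^{-1}X_j=X_{j+2}\]
in $\Gamma_A$, and then $W\in\Gamma$. So $X_k$ is injective for some $k\leq j$. The path $X_0\to\cdots\to X_k$ is sectional, so there is a nonzero homomorphism $X\to X_k$. If $a$ were injective, this homomorphism would extend to $W$ and give an external short path $X\to W\to X_k$. Thus $a$ is surjective.

\smallskip
\emph{Step 3: if $W\in\ind B$ is generated by $\Gamma$ and is a predecessor in $\ind B$ of some $Y\in\Gamma$, then $W\in\Gamma$.} Choose a faithful $B$-module $N\in\add\Gamma$ with $Y$ as a summand. Proposition \ref{short}, applied over $B$ with $U=W$, gives $Z$ with $\Hom(W,Z)\neq0\neq\Hom(Z,N)$. Since $\Gamma$ generates $W$, we have $\Hom(\Gamma,Z)\neq0$, and so $Z\in\Gamma$. Now $W$ is the middle term of a short path with ends in $\Gamma$. Hence $W\in\Gamma$.

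\smallskip
\emph{Step 4: every path in $\ind B$ with both ends in $\Gamma$ lies in $\Gamma$.} Otherwise let $W$ be the first module of such a path outside $\Gamma$. Let $T\neq0$ be the sum of the images of all homomorphisms from $\Gamma$ to $W$. By Step 3, every indecomposable summand of $T$ lies in $\Gamma$. In particular, the inclusion $T\to W$ is in the radical. It therefore factors as
\[T\xrightarrow{\ \alpha\ }E\xrightarrow{\ g\ }W,\]
where $\alpha$ is the sum of the minimal left almost split homomorphisms in $\mo A$ starting at the indecomposable summands of $T$. By Step 2, each indecomposable summand of $E$ lies in $\Gamma$ or is a quotient of a module in $\Gamma$. So $g$ maps into $T$, and $\alpha$ splits. This is impossible.

\smallskip
\emph{Step 5: conclusion.} A nonzero composition between modules of $\Gamma$ in $\ind A$ passes only through modules of $\Gamma$. Hence $\rad_A^i(X,Y)=\rad_B^i(X,Y)$ for all $X,Y\in\Gamma$ and all $i$. So $\Gamma$ is a full subquiver of $\Gamma_B$, and by Step 4 it is a cyclic component of $\Gamma_B$.

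The two translations agree on $\Gamma$. Indeed, an almost split sequence of $\mo A$ with end terms in $\Gamma$ consists of $B$-modules, and so is almost split in $\mo B$. Conversely, let $X$ and $\tau_BX$ lie in $\Gamma$. Then $\tau_BX$ embeds in $\tau_AX$, and $\tau_AX$ has an irreducible homomorphism to an immediate predecessor of $X$ in $\Gamma$. Hence $\tau_AX\in\Gamma$.

By Step 4, a cycle in $\ind B$ which meets $\Gamma$ lies in $\Gamma$. It is finite because $\Gamma$ is generalized standard. This proves (ii). Assertions (iii) and (iv) follow from \cite[Theorems 1.2 and 1.1]{MPS} applied to $B$ and $\Gamma$. \qed

\section{Proof of Theorem \ref{B}}

We may assume that $A=B$, so that $M$ is faithful. Let $\cV$ be the class of predecessors of $M$ in $\ind A$, and put
\[\cZ=\{X\in\ind A\mid\ri(X,V)\neq0\text{ for some }V\in\cV\}.\]
Suppose that an infinite cycle passes through $M$. Reading it from $M$ up to its first homomorphism in $\ri$, we find that
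\begin{equation}\label{start}
M\lra U\quad\text{for some }U\in\cZ .
\end{equation}
We derive a contradiction under each of the stated assumptions.

\subsection*{Cycles of length at most three}
The assumptions are self-dual, so the duals of the following steps hold as well.

\smallskip
\emph{Step 1: $M\notin\cZ$, and $\ri(DA,V)=0$ for all $V\in\cV$.} If $M\in\cZ$, Corollary \ref{limit} gives an infinite path $M\to Y\to Z\to M$. Omitting its isomorphisms, we get an infinite cycle of length at most three, a contradiction. The second assertion follows because $M$ generates $DA$.

\smallskip
\emph{Step 2: if $X\in\cZ$, then $X$ is not injective and $\tau^{-1}X\in\cZ$.} The first part follows from Step 1. Suppose that $\tau^{-1}X\notin\cZ$. Let $N$ be the direct sum of the finitely many exceptional modules of $\cV$ in Lemma \ref{border}. If $V'\in\cV$ is not a summand of $N$, then $\tau^{-1}V'\in\cV$. By Lemma \ref{basic}(iii), every element of $\ri(X,V')$ then factors through an injective module.

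Let $V\in\cV$ and $f\in\ri(X,V)$. By Step 1 we can choose $i\geq1$ with $\rad^i(DA,V)=0$. Write $f$ as in \eqref{far}, with all terms nonzero, so that all $V_s$ lie in $\cV$. If some $V_s$ were not a summand of $N$, then $g_s$ would factor through an injective module, and the choice of $i$ would give $w_sg_s=0$. Therefore
\[\ri(X,V)=\rad(N,V)\cdot\ri(X,N)\qquad\text{for all }V\in\cV .\]
Letting $V$ run through the summands of $N$ and applying Nakayama's lemma over $\End(N)$, we get $\ri(X,N)=0$. Hence $\ri(X,V)=0$ for all $V\in\cV$, contrary to $X\in\cZ$.

\smallskip
\emph{Step 3: if $X\in\cZ$ and $X\lra Y$, then $Y$ is not injective and $\tau^{-1}Y\in\cZ$.} For $Y=X$ this is Step 2. Assume it for $Y$, and let $Y\to Y'$ be an arrow. Then there is an arrow $Y'\to\tau^{-1}Y$, whose end lies in $\cZ$. If $Y'\in\cZ$, the assertion for $Y'$ follows from Step 2. If $Y'\notin\cZ$, it follows from Lemma \ref{basic}(ii).

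\smallskip
\emph{Step 4: some projective successor $P$ of $M$ lies in $\cZ$.} By \eqref{start} and Step 1, there is an arrow $X'\to X$ with $M\lra X'$, $X'\notin\cZ$ and $X\in\cZ$. By Lemma \ref{basic}(ii), there is a nonzero $h\in\ri(\tau^{-1}X',V)$ with $V\in\cV$.

Choose $i$ with $\rad^i(A,V)=\ri(A,V)$, and take a nonzero term $w_sg_s$ in an expression \eqref{far} of $h$. If $g_s$ did not factor through a projective module, Lemma \ref{basic}(iii) would give $\ri(X',\tau V_s)\neq0$. This is impossible, because $\tau V_s\in\cV$ and $X'\notin\cZ$. Hence there is a nonzero composition
\[\tau^{-1}X'\to P\to V_s\xrightarrow{\ w_s\ }V\]
with $P$ indecomposable projective. The part $P\to V$ lies in $\rad^i(P,V)=\ri(P,V)$. So $P\in\cZ$, and $P$ is a successor of $M$.

\smallskip
\emph{Step 5: the contradiction.} By the dual of Step 4, $M$ has an injective predecessor $I$. Since $M$ is faithful, $\Hom(P,M)\neq0$ and $\Hom(M,I)\neq0$. By Step 1 and its dual, $\ri(M,I)=0$ and $\ri(P,M)=0$. Therefore $P\lra M\lra I$, which contradicts Step 3.

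\subsection*{Short cycles}
Now assume only that the short cycles through $M$ are finite, and let $\Gamma$ be the cyclic component containing $M$. Thus, for $Z$ in $\ind A$,
\begin{equation}\label{two}
\Hom(M,Z)\neq0\neq\Hom(Z,M)\quad\Longrightarrow\quad\ri(M,Z)=0=\ri(Z,M).
\end{equation}

We first observe that
\begin{equation}\label{gen}
\text{every }W\in\cV\text{ generated by }M\text{ lies in }\Gamma .
\end{equation}
Indeed, Proposition \ref{short} with $U=W$ gives a path $W\to Z\to M$. Some composition $M\to W\to Z$ is nonzero, and by \eqref{two} it does not lie in $\ri$. Again by \eqref{two}, the path $M\to W\to Z\to M$ is then finite, so $W\in\Gamma$. Dually, every successor of $M$ cogenerated by $M$ lies in $\Gamma$.

\smallskip
\emph{Case 1: $\Gamma$ has no projective module.} By the dual of \eqref{gen}, no successor of $M$ is projective. Put
\[\cZ'=\{X\in\ind A\mid\ri(X,Z)\neq0\neq\Hom(Z,M)\text{ for some }Z\in\ind A\}.\]
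By \eqref{two}, $M\notin\cZ'$. By \eqref{start} and Corollary \ref{limit}, $M\lra Y$ for some $Y\in\cZ'$. So there is an arrow $X'\to X$ with $M\lra X'$, $X'\notin\cZ'$ and $X\in\cZ'$.

Lemma \ref{basic}(ii) gives $Z$ with $\Hom(Z,M)\neq0$ and a nonzero $h\in\ri(\tau^{-1}X',Z)$. As $\tau^{-1}X'$ is a successor of $M$, the homomorphism $h$ does not factor through a projective module. So $\ri(X',\tau Z)\neq0$ by Lemma \ref{basic}(iii). Lemma \ref{chain} with $F=\ri(X',-)$ and $N=M$ now gives $X'\in\cZ'$, a contradiction. The case where $\Gamma$ has no injective module is dual.

\smallskip
\emph{Case 2: $\Gamma$ is finite.} Put
\[\Omega=\{W\in\cV\setminus\Gamma\mid M\lra W\}.\]
This class is nonempty by \eqref{start} and Lemma \ref{basic}(i). It contains no injective module, by \eqref{gen}. Moreover, if $W\in\Omega$ and $W\lra Y\in\cV$, then $Y\in\Omega$.

We claim that $W\in\Omega$ implies $\tau^{-1}W\in\Omega$. A path from $W$ to $M$ in $\ind A$ must be infinite, since $W\notin\Gamma$. By Lemma \ref{basic}(i) there are infinitely many $Y\in\cV$ with $W\lra Y$. By Lemma \ref{border}, one of them has $\tau^{-1}Y\in\cV$. A path from $W$ to this $Y$ in $\Gamma_A$ lies in $\Omega$, so it contains no injective module. Translating it gives $\tau^{-1}W\lra\tau^{-1}Y$. Hence $\tau^{-1}W\in\cV$, and the claim follows.

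There is an arrow $X_0\to W$ with $X_0\in\Gamma$ and $W\in\Omega$. The module $X_0$ is not injective, since otherwise $W$ would be a quotient of $X_0$, contrary to \eqref{gen}. The path $W\to\tau^{-1}X_0\to\tau^{-1}W$ shows that $\tau^{-1}X_0\in\Omega$.

Let $X_0\to X_1\to\cdots$ run periodically around an oriented cycle in $\Gamma$. Then $X_1\to\tau^{-1}X_0$ is again an arrow from $\Gamma$ to $\Omega$. Repeating the argument, we get $\tau^{-1}X_j\in\Omega$ for all $j$. But $\tau^{-1}X_j=X_{j+2}\in\Gamma$ for some $j$, by Proposition \ref{known}(ii). This contradiction completes the proof. \qed

\section{Proofs of Theorem \ref{C} and Corollary \ref{D}}

\begin{proof}[Proof of Theorem \ref{C}]
Since $\cT$ is also a stable tube of $\Gamma_B$, we may assume that $A=B$.

If (ii) holds, then $\cT$ has no external short path. By \cite[Corollary 1.3]{JMS1}, a faithful stable tube without external short paths belongs to a separating family of stable tubes of a concealed canonical algebra. So (ii) implies (iii).

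If (iii) holds, then an indecomposable module with nonzero homomorphisms to and from $\cT$ lies in the separating family. This family is generalized standard, so (i) holds.

Assume (i). By Theorem \ref{A}, it suffices to show that $\cT$ is generalized standard and has no external short path. Let $r$ be the rank of $\cT$, and let $N$ be the direct sum of its $r$ mouth modules. If a function on $\cT$ is additive on almost split sequences, then its value at $X$ is the sum of its values at the quasi-composition factors of $X$. By Proposition \ref{known}(i), this applies to $|\ri(X,Y)|$ in each variable. For $X$ of quasi-length $r$, condition (i) with $W=X$ gives
\[|\ri(N,N)|=|\ri(X,X)|=0 .\]
By additivity again, $\cT$ is generalized standard.

The mouth modules are therefore pairwise orthogonal, and their endomorphism algebras are division algebras \cite[Corollary 5.3]{S2}. These algebras are identified by $\tau$, so they have a common length $d$. For a mouth module $E$, the functor $\Hom(E,-)$ is exact on all almost split sequences except the one ending in $E$, where the cokernel has length $d$. By induction on the quasi-length of $Y\in\cT$, it follows that $|\Hom(E,Y)|$ equals $d$ if $E$ is the quasi-socle of $Y$, and $0$ otherwise. Dually, $|\Hom(Y,N)|=d$.

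Since $\cT$ generates $DA$, contains no injective module and is generalized standard, we have $\Hom(DA,\cT)=0$. Hence the modules $X\in\cT$ have projective dimension at most one, and
\begin{equation}\label{AR}
\Ext^1(X,-)\cong D\Hom(-,\tau X).
\end{equation}

Suppose that $\cT$ has an external short path. Choose its middle term $Z$ with $|\Hom(Z,N)|$ minimal. The modules of $\cT$ are filtered by mouth modules, so $\Hom(N,Z)\neq0$, and there is a nonzero $g\colon Z\to E$ with $E$ on the mouth. Let $X\in\cT$ be the module of quasi-length $r$ such that $\tau X$ has quasi-socle $E$.

By \eqref{AR}, $\Ext^1(X,N)=\Ext^1(X,E)$ has length $d$, so it is one-dimensional over $\End(E)$. The map $\Ext^1(X,g)$ is dual to the map $\Hom(E,\tau X)\to\Hom(Z,\tau X)$ induced by $g$. This is nonzero because $E$ embeds in $\tau X$. So there is an exact sequence
\[0\to Z\to W\to X\to0\]
whose pushout along $g$ does not split. In the induced exact sequence
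\[0\to\Hom(X,N)\to\Hom(W,N)\to\Hom(Z,N)\to\Ext^1(X,N)\]
the last map is nonzero and $\End(N)$-linear, hence surjective. Both end terms have length $d$, and therefore
\begin{equation}\label{same}
|\Hom(W,N)|=|\Hom(Z,N)| .
\end{equation}

Every indecomposable summand of $W$ maps nontrivially to $X$. Otherwise it would be a summand of $Z$, hence equal to $Z$, and the sequence would split. So every such summand has a nonzero homomorphism to $N$.

A nonzero composition $N\to Z\to W$ lies in $\ri$. It has a nonzero component in some indecomposable summand $W_1$ of $W$, and $W_1\notin\cT$ because $\cT$ is generalized standard. Thus $W_1$ is the middle term of an external short path. The minimality of $Z$ and \eqref{same} force $W=W_1$.

Finally, $\Hom(-,W)$ and $\ri(-,W)$ agree on $\cT$. So additivity gives $|\Hom(X,W)|=|\Hom(N,W)|\neq0$. Composing the epimorphism $W\to X$ with a nonzero homomorphism $X\to W$, we get a nonzero element of $\ri(W,W)$ which factors through $X$. This contradicts (i).
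\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
Let $K$ be the ground field. A loop-finite algebra is tame, by a result of Skowro\'nski recalled in \cite[Section 1]{JMS1}. So for each $d$ there is a finite set of $K[x]$-$A$-bimodules $F$, free of finite rank over $K[x]$, whose fibres $F/(x-\lambda)F$ include almost all indecomposable modules of dimension $d$. Let $\mu_A(d)$ be the least size of such a set.

By Crawley-Boevey's theorem \cite{CB}, almost all indecomposable modules of dimension $d$ lie in stable tubes of rank one. For each such tube $\cT$, Theorem \ref{C} shows that $\cT$ has no external short path over the tame algebra $B(\cT)$. So $B(\cT)$ is tame concealed or tubular \cite[Corollary 1.7]{JMS1}.

We show that only finitely many ideals $I$ give a tame concealed or tubular algebra $B=A/I$. Let $n$ be the number of simple $A$-modules. We use the following facts from \cite[Chapters 1, 4 and 5]{Ri}.
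\begin{itemize}
\item The minimal positive radical vector $h$ of a tame concealed algebra has entries at most $6$. A tubular algebra has two tame concealed quotients, with such vectors $h_0$ and $h_\infty$.
\item The algebra $B$ has a separating family of stable tubes, almost all of rank one, which contains infinitely many indecomposable modules of dimension vector $h$, respectively $h_0+h_\infty$.
\item Every homomorphism from the left side of this family to its right side factors through the additive category of any one of its tubes.
\end{itemize}
Hence there is an infinite set $\mathcal R$ of indecomposable $B$-modules of one dimension $d\leq12n$, lying in pairwise different rank one tubes of the family. Passing to an infinite subset, we may assume that they are fibres of one bimodule $F$ from a fixed finite list for the dimensions at most $12n$.

The set $\mathcal R$ is faithful over $B$. Indeed, let $J=\ann_B(\mathcal R)$. Then $B/J$ embeds in a finite direct sum of modules from $\mathcal R$. For $R\in\mathcal R$ not occurring in this sum, $\Hom_B(R,B/J)=0$. Since $\tau_BR=R$, the Auslander--Reiten formula gives $\Ext_B^1(B/J,R)=0$. So the restriction $\Hom_B(B,R)\to\Hom_B(J,R)$ is surjective. It is also zero, because $RJ=0$. Thus $\Hom_B(J,R)=0$.

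On the other hand, the summands of the submodule $J$ of $B$ lie on the left side of the family. So an embedding of $J$ in an injective module factors through the tube of $R$. If $J\neq0$, this gives $\Hom_B(J,R)\neq0$, since the tube has rank one. Therefore $J=0$.

As $F$ is free over $K[x]$, an element of $A$ which annihilates infinitely many fibres annihilates $F$. Hence $I=\ann_A(\mathcal R)=\ann_A(F)$, and there are only finitely many possibilities for $I$.

If $B_1,\dots,B_p$ are the resulting quotient algebras, then $\mu_A(d)\leq\sum_i\mu_{B_i}(d)$. Tame concealed algebras are domestic. Tubular algebras are of polynomial growth but not domestic \cite[Lemma 3.6]{S1}. Since quotients of a domestic algebra are domestic, the corollary follows.
\end{proof}

\section{Examples}

All algebras in this section are path algebras over a field modulo the paths of length two. Their indecomposable modules and almost split sequences can be read from the separated quiver \cite[Section X.2]{ARS}. We write $S_i$, $P_i$, $I_i$ for the simple, projective and injective modules at a vertex $i$.

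In the first two examples $s\geq2$, and the quiver contains the oriented cycle
\[\Delta\colon\quad 1\to2\to\cdots\to2s\to1 .\]
In both, the indecomposable modules having a composition factor at a vertex of $\Delta$ form a finite cyclic component $\Gamma$, which contains $P_s$ and $I_{2s}$.

\begin{ex}\label{ex1}
Add to $\Delta$ the vertices $u,x,y,v$ and the arrows
\[s\to u\to x\rightrightarrows y\to v\to2s .\]
The modules outside $\Gamma$ are $S_u$, $P_u$, $S_v$, $P_y$ and the Kronecker modules on $x\rightrightarrows y$. Among them, only $S_v$ and $P_y$ receive a nonzero homomorphism from $\Gamma$, and only $S_u$ and $P_u$ have one to $\Gamma$. So $\Gamma$ has no external short path, and Theorem \ref{A} applies.

For a regular Kronecker module $R$ there is an infinite path
\[I_{2s}\to S_v\to P_y\to S_y\to R\to S_x\to P_u\to S_u\to P_s .\]
It follows that every indecomposable module lies on an infinite cycle. Thus the algebra has no cycle-finite module at all, and the component of $\Gamma_A$ containing $\Gamma$ is not semiregular. Neither the hypotheses of \cite{MPS} nor those of \cite{JMS1} hold for it.
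\end{ex}

\begin{ex}\label{ex2}
Add instead the vertices $x,y$ and the arrows
\[s\to x\rightrightarrows y\to2s .\]
The modules outside $\Gamma$ are the Kronecker modules $Z$ on $x\rightrightarrows y$. Every composition $X\to Z\to Y$ with $X,Y\in\Gamma$ is zero. Since $\Gamma$ is finite, it is generalized standard.

An infinite cycle through $\Gamma$ must therefore leave $\Gamma$. It can leave only from a module with composition factor $S_y$, and return only to one with composition factor $S_x$. The support of a module in $\Gamma$ meets $\Delta$ in at most two consecutive vertices. So such a cycle has length at least $s-1$.

However, $\Gamma$ is sincere and is annihilated by the two arrows from $x$ to $y$. Hence $\su(\Gamma)\neq B(\Gamma)$. As $s$ is arbitrary, the hypothesis of Theorem \ref{A} cannot be replaced by finiteness of the cycles through $\Gamma$ up to any fixed length.
\end{ex}

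\begin{ex}\label{ex3}
Take two vertices with two arrows in each direction. Every indecomposable module is a module over one of two Kronecker quotient algebras. If $X$ and $Z$ are nonsimple indecomposable modules over different quotients, then every composition $X\to Z\to X$ is zero. So $\ri(X,X)$ can be computed over a Kronecker algebra, and it vanishes. Thus the algebra is loop-finite.

Any two regular modules over different Kronecker quotients lie on an infinite short cycle. So the algebra has infinite cycles, and all its stable tubes have external short paths. Over an algebraically closed field it is covered by Corollary \ref{D}, but not by \cite{S4} or \cite[Corollary 1.9]{JMS1}.
\end{ex}

\begin{thebibliography}{99}

\bibitem{ARS} M. Auslander, I. Reiten, S. O. Smal{\o}, \emph{Representation Theory of Artin Algebras}, Cambridge University Press, 1995.

\bibitem{BS} R. Bautista, S. O. Smal{\o}, Nonexistent cycles, Comm. Algebra 11 (1983), 1755--1767.

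\bibitem{CB} W. Crawley-Boevey, On tame algebras and bocses, Proc. London Math. Soc. 56 (1988), 451--483.

\bibitem{HL} D. Happel, S. Liu, Module categories without short cycles are of finite type, Proc. Amer. Math. Soc. 120 (1994), 371--375.

\bibitem{HRS} D. Happel, I. Reiten, S. O. Smal{\o}, Tilting in abelian categories and quasitilted algebras, Mem. Amer. Math. Soc. 120 (1996), no. 575.

\bibitem{IT} K. Igusa, G. Todorov, Radical layers of representable functors, J. Algebra 89 (1984), 105--147.

\bibitem{JMS1} A. Jaworska, P. Malicki, A. Skowro\'nski, On Auslander--Reiten components of algebras without external short paths, J. London Math. Soc. 85 (2012); arXiv:1112.0852.

\bibitem{JMS2} A. Jaworska, P. Malicki, A. Skowro\'nski, Tilted algebras and short chains of modules, Math. Z. 273 (2013); arXiv:1112.2960.

\bibitem{JMS3} A. Jaworska, P. Malicki, A. Skowro\'nski, Classification of modules not lying on short chains, arXiv:1112.3464.

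\bibitem{LX} S. Liu, J. Xu, Auslander--Reiten components with bounded short cycles, arXiv:1701.02794.

\bibitem{MPS} P. Malicki, J. A. de la Pe\~na, A. Skowro\'nski, Finite cycles of indecomposable modules, J. Pure Appl. Algebra 219 (2015); arXiv:1306.0929.

\bibitem{MS1} P. Malicki, A. Skowro\'nski, Almost cyclic coherent components of an Auslander--Reiten quiver, J. Algebra 229 (2000), 695--749.

\bibitem{MS2} P. Malicki, A. Skowro\'nski, Algebras with separating almost cyclic coherent Auslander--Reiten components, J. Algebra 291 (2005), 208--237.

\bibitem{MS3} P. Malicki, A. Skowro\'nski, The structure and homological properties of generalized standard Auslander--Reiten components, arXiv:1802.02773.

\bibitem{MS4} P. Malicki, A. Skowro\'nski, Cycle-finite modules over artin algebras, arXiv:1905.04908.

\bibitem{RS1} I. Reiten, A. Skowro\'nski, Sincere stable tubes, J. Algebra 232 (2000), 64--75.

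\bibitem{RS2} I. Reiten, A. Skowro\'nski, Generalized double tilted algebras, J. Math. Soc. Japan 56 (2004), 269--288.

\bibitem{RSS} I. Reiten, A. Skowro\'nski, S. O. Smal{\o}, Short chains and short cycles of modules, Proc. Amer. Math. Soc. 117 (1993), 343--354.

\bibitem{Ri} C. M. Ringel, \emph{Tame Algebras and Integral Quadratic Forms}, Lecture Notes in Math. 1099, Springer, 1984.

\bibitem{S1} A. Skowro\'nski, Algebras of polynomial growth, in: Topics in Algebra, Banach Center Publ. 26, Part 1 (1990), 535--568.

\bibitem{S2} A. Skowro\'nski, Generalized standard Auslander--Reiten components, J. Math. Soc. Japan 46 (1994), 517--543.

\bibitem{S3} A. Skowro\'nski, Regular Auslander--Reiten components containing directing modules, Proc. Amer. Math. Soc. 120 (1994), 19--26.

\bibitem{S4} A. Skowro\'nski, Cycle-finite algebras, J. Pure Appl. Algebra 103 (1995), 105--116.

\bibitem{S5} A. Skowro\'nski, Generalized canonical algebras and standard stable tubes, Colloq. Math. 90 (2001), 77--93.

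\end{thebibliography}

\end{document}
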